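\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\title{Pipe insertion and the flip diameter of pseudotriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tx}{\mathrm{T}^x}
\newcommand{\Ty}{\mathrm{T}^y}
\newcommand{\ins}{\mathsf{ins}^k}
\newcommand{\eqdef}{:=}
\newcommand{\defn}[1]{\emph{\textsf{\color{blue} #1}}}

\begin{document}

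\begin{abstract}
Any two pointed pseudotriangulations of a set of $n$ points in the plane are connected by $O(n \log n)$ flips, by a theorem of S.~Bereg from 2004. We show that this bound is optimal. Our proof regards pseudotriangulations as pipe dreams and extends to arbitrary point sets the pipe insertion that V.~Pilaud defined for $k$-triangulations of a convex polygon. We insert $n$ random points of a square, first by increasing abscissa and then by increasing ordinate, and we prove that with high probability the two resulting pipe dreams are $\Omega(n \log n)$ flips apart. This holds for the $k$-pseudotriangulations of V.~Pilaud and M.~Pocchiola, for every fixed~$k \ge 1$. Finally, we give explicit point sets with the same property, and we show that the lower bound persists when non-pointed pseudotriangulations are allowed along the way.
\end{abstract}

\maketitle

\section*{Introduction}

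This paper concerns three generalizations of the flip graph on the triangulations of a convex $n$-gon, whose diameter is $2n-10$ for~$n > 12$~\cite{SleatorTarjanThurston, Pournin}:
\begin{itemize}
\item the flip graph on the $k$-triangulations of a convex $n$-gon, whose diameter is still linear in~$n$ for fixed~$k$~\cite{Nakamigawa};
\item the flip graph on the pointed pseudotriangulations of a set of $n$ points in the plane, which is the graph of a simple polytope~\cite{RoteSantosStreinu-polytope};
\item the flip graph on the $k$-pseudotriangulations of a set of $n$ points~\cite{PilaudPocchiola}, which specializes to the previous two.
\end{itemize}
Recall that a \defn{pseudotriangle} is a simple polygon with exactly three convex angles. A \defn{pseudotriangulation} of a point set~$P$ is a subdivision of its convex hull into pseudotriangles with vertex set~$P$. It is \defn{pointed} if there is a reflex angle at each vertex. Any interior edge of a pointed pseudotriangulation can be replaced by a unique other edge, and this operation is a \defn{flip}.

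For the diameter of this flip graph, H.~Br\"onnimann, L.~Kettner, M.~Pocchiola and J.~Snoeyink~\cite{BronnimannKettnerPocchiolaSnoeyink} gave a quadratic upper bound. It was improved to $O(n \log^2 n)$ by O.~Aichholzer, F.~Aurenhammer, H.~Krasser and P.~Brass~\cite{AichholzerAurenhammerKrasserBrass}, and to $O(n \log n)$ by S.~Bereg~\cite{Bereg}. We refer to the surveys~\cite{RoteSantosStreinu-survey, BoseHurtado}. To our knowledge, no superlinear lower bound was known, for pointed pseudotriangulations or for $k$-pseudotriangulations with $k$ fixed. Lower bounds of order $n \log n$ are known in neighboring models: P.~Bose and S.~Verdonschot~\cite{BoseVerdonschot} obtained one when the edges carry labels, and E.~Ackerman \emph{et al.}~\cite{AckermanEtAl} obtained one for rectangulations. The present paper shows that the largest flip diameter of pointed pseudotriangulations of $n$ points is $\Theta(n \log n)$, and that almost all point sets in a square reach this order.

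We rely on the description of $k$-pseudotriangulations as pipe dreams, due to V.~Pilaud and M.~Pocchiola~\cite{PilaudPocchiola}. For points in convex position, V.~Pilaud~\cite{Pilaud-brickAlgebra} builds such a pipe dream from any permutation by inserting its pipes one at a time, and he controls flips by comparing them with cover relations between permutations. This was extended to other pipe dreams by N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud~\cite{BergeronCartierCeballosPilaud}. We take the insertion to general point sets. It supplies two pipe dreams whose pipes are given by a formula, and a different comparison with permutations supplies an invariant which separates them. In~\cite{Pilaud-brickAlgebra} the comparison goes from the weak order to flips. Here it goes from flips to the Bruhat order. We also borrow the idea of adding up the contributions of boxes of all aspect ratios, which is used in~\cite{AckermanEtAl} and goes back to R.~Wilber's bounds for binary search trees~\cite{Wilber}.

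The first part of the paper proves the lower bound. In Section~\ref{sec:combinatorics}, we define pipe insertion for general point sets. It gives two $k$-pseudotriangulations~$\Tx$ and~$\Ty$, obtained by inserting the points by increasing abscissa and by increasing ordinate. We then define an index which distinguishes them, and which flips cannot change near a point that remains ``anchored''. In Section~\ref{sec:geometry}, we consider a box in which the points are evenly spread. We show that every flip sequence from~$\Ty$ to~$\Tx$ uses an edge which has an endpoint in this box and a slope comparable to that of its diagonals. In Section~\ref{sec:diameter}, we find $\Omega(n \log n)$ such boxes in a random point set, and no edge can serve more than two of them. This shows that $\Tx$ and~$\Ty$ are at flip distance $\Omega(n \log n)$ for every fixed~$k \ge 1$ (Theorem~\ref{theo:main}). The bound is tight for~$k = 1$ (Corollary~\ref{coro:main}). We do not prove a matching upper bound for~$k \ge 2$.

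The second part contains two extensions. In Section~\ref{sec:derandomization}, we replace random points by a perturbed lattice. In Section~\ref{sec:nonPointed}, we allow all pseudotriangulations, together with flips that insert or delete an edge, and we show that the $O(n \log n)$ bound of~\cite{AichholzerAurenhammerKrasserBrass} for this larger graph is optimal as well.

\part{Multipseudotriangulations: combinatorics, geometry, and diameter}

\section{Combinatorics of multipseudotriangulations}
\label{sec:combinatorics}

\subsection{Pipes and multipseudotriangulations}
\label{subsec:pipes}

We fix an integer~$k \ge 1$ and a set~$P$ of $n > 2k$ points of~$\R^2$. We assume that no three of them are collinear and that no two of them share a coordinate. A point of~$\R^2$ is \defn{generic} if it lies on no line spanned by two points of~$P$.

The \defn{dual curve} of a point~$z = (x,y)$ is the function
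\[
z^*(\theta) \eqdef y \cos\theta - x \sin\theta .
\]
It satisfies~$z^*(\theta+\pi) = -z^*(\theta)$. We call \defn{half-turn} any interval~$[\theta, \theta+\pi)$. Two dual curves~$z^*$ and~$w^*$ cross once in each half-turn, at the direction of the line~$zw$. We denote by~$\ell_1(\theta) \le \dots \le \ell_n(\theta)$ the values~$p^*(\theta)$ for~$p \in P$, in increasing order.

A \defn{track} is a continuous function~$f : \R \to \R$ with~$f(\theta+\pi) = -f(\theta)$, whose graph is contained in the union of the curves~$p^*$ for~$p \in P$. It \defn{rests on}~$p$ at~$\theta$ if~$f = p^*$ in a neighborhood of~$\theta$. It is \defn{guided} by a graph~$G$ on~$P$ if it passes from a curve~$p^*$ to another curve~$q^*$ only when $pq$ is an edge of~$G$. Note that the difference of two distinct tracks changes sign at least once in each half-turn.

\begin{definition}[\cite{PilaudPocchiola}]
\label{def:multipseudotriangulation}
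A \defn{$k$-pseudotriangulation} of~$P$ is a set~$\T$ of $n-2k$ tracks, called its \defn{pipes}, such that
\begin{itemize}
\item for each~$\theta$, the values of the pipes are~$\ell_{k+1}(\theta), \dots, \ell_{n-k}(\theta)$, counted with multiplicity,
\item any two pipes cross exactly once in each half-turn, meaning that their difference changes sign exactly once.
\end{itemize}
\end{definition}

The pipes, together with the $2k$ outer levels~$\ell_1, \dots, \ell_k$ and~$\ell_{n-k+1}, \dots, \ell_n$, cover all curves~$p^*$. Two of these $n$ functions meet at each intersection of two curves~$p^*$ and~$q^*$. Either they are two pipes which go straight and form a \defn{crossing}, or they bounce off each other and form an \defn{elbow}. In the second case, we say that the segment~$pq$ is an \defn{edge} of~$\T$. The pipes of~$\T$ are thus guided by its edges.

\begin{definition}[\cite{PilaudPocchiola}]
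Consider an elbow between two pipes~$f$ and~$g$. Its \defn{flip} exchanges~$f$ and~$g$ on the interval between this elbow and a neighboring crossing of~$f$ and~$g$, and on all translates of this interval by~$\pi\Z$. The elbow becomes a crossing and the crossing becomes an elbow, so that exactly one edge is replaced by another.
\end{definition}

The next statement is our dictionary with the objects of the introduction.

\begin{theorem}[\cite{PilaudPocchiola}]
\label{theo:duality}
The flip graph on the $k$-pseudotriangulations of~$P$ is connected. Moreover, taking edge sets identifies it with
\begin{enumerate}[(i)]
\item the flip graph on the pointed pseudotriangulations of~$P$ when~$k = 1$,
\item the flip graph on the $k$-triangulations of~$P$ when~$P$ is in convex position.
\end{enumerate}
\end{theorem}

\subsection{Elementary properties of pipes}
\label{subsec:elementary}

For a track~$f$ and a generic point~$z$, we denote by~$N_f(z)$ the number of zeros of~$f - z^*$ in a half-turn. Since~$z$ is generic, all these zeros are sign changes, so that~$N_f(z)$ is odd. The following properties already appear in~\cite{PilaudPocchiola}, and we include their short proofs.

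\begin{lemma}
\label{lem:pipeProperties}
Let~$\T$ be a $k$-pseudotriangulation of~$P$ and let~$z$ be a generic point.
\begin{enumerate}[(i)]
\item $\T$ has fewer than~$2kn$ edges.
\item We have~$\sum_{f \in \T} (N_f(z)-1) \le 2k$. In particular, $N_f(z) \le 2k+1$ for each pipe~$f$, and $N_f(z) \ge 3$ for at most $k$ pipes.
\item If each of the four open quadrants at~$z$ contains at least $k$ points of~$P$, then~$N_f(z) \ge 3$ for some pipe~$f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A half-turn contains $\binom{n}{2}$ intersections of dual curves, of which $\binom{n-2k}{2}$ are crossings. This leaves $k(2n-2k-1)$ edges.

In a half-turn, $z^*$ meets each of the $n$ curves~$p^*$ once, and each of these intersections lies on one pipe or on one outer level. Thus~$\sum_f N_f(z) \le n$, which gives~(ii) as there are $n-2k$ pipes. Under the assumption of~(iii), every line through~$z$ has at least $k$ points of~$P$ strictly on each side, so $z^*$ meets no outer level. Hence~$\sum_f (N_f(z)-1) = 2k > 0$.
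\end{proof}

\begin{lemma}
\label{lem:outside}
Let~$f$ be a track which only uses the dual curves of a subset~$P'$ of~$P$, and let~$z$ be a point outside the convex hull of~$P'$. Then~$f - z^*$ changes sign exactly once in each half-turn.
\end{lemma}

\begin{proof}
Choose~$\theta_0$ such that~$p^*(\theta_0) < z^*(\theta_0)$ for all~$p \in P'$. On~$(\theta_0, \theta_0+\pi)$, each function~$p^* - z^*$ with~$p \in P'$ has a single zero, where it passes from negative to positive. Therefore~$f - z^*$ passes from negative to positive at each of its zeros in this interval, so it has only one.
\end{proof}

\subsection{Pipe insertion}
\label{subsec:insertion}

We now extend the insertion of~\cite{Pilaud-brickAlgebra}. An ordering~$\tau = (p_1, \dots, p_n)$ of~$P$ is \defn{admissible} if each~$p_i$ lies outside the convex hull of~$p_1, \dots, p_{i-1}$.

\begin{definition}
\label{def:insertion}
Let~$\tau$ be an admissible ordering. For~$i \ge 2k$, let~$L_i(\theta)$ and~$U_i(\theta)$ be the $k$th smallest and the $k$th largest of the values~$p_1^*(\theta), \dots, p_i^*(\theta)$. For~$i > 2k$, the \defn{insertion} of~$p_i$ creates the function
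\[
f_i \eqdef \operatorname{median}(L_{i-1}, \, p_i^*, \, U_{i-1}).
\]
We set~$\ins(\tau) \eqdef \{f_{2k+1}, \dots, f_n\}$.
\end{definition}

\begin{proposition}
\label{prop:insertion}
For any admissible ordering~$\tau$, the set~$\ins(\tau)$ is a $k$-pseudotriangulation of~$P$.
\end{proposition}

\begin{proof}
As~$L_i(\theta+\pi) = -U_i(\theta)$, each~$f_i$ is a track, and it only uses the curves~$p_1^*, \dots, p_i^*$. Add the value~$p_i^*(\theta)$ to the $k$ smallest and the $k$ largest of the previous values. The middle one of these $2k+1$ numbers is~$f_i(\theta)$. By induction, $f_{2k+1}(\theta), \dots, f_i(\theta)$ are thus the values left from~$p_1^*(\theta), \dots, p_i^*(\theta)$ after removing the $k$ smallest and the $k$ largest. For~$i = n$, this is the first condition of Definition~\ref{def:multipseudotriangulation}.

Now let~$2k < i < j$. Except at finitely many directions in a half-turn, we have~$L_{j-1} < f_i < U_{j-1}$, so that~$f_j - f_i$ has the sign of~$p_j^* - f_i$. The latter changes sign exactly once in each half-turn by Lemma~\ref{lem:outside}.
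\end{proof}

\begin{example}[Convex position]
If~$P$ is in convex position, then every ordering is admissible, and~$f_i$ is dual to the $k$-star on~$p_i$ and its $k$ neighbors on each side among~$p_1, \dots, p_{i-1}$. When~$p_1, \dots, p_{2k}$ are consecutive, we recover the map from permutations to acyclic $k$-twists of~\cite{Pilaud-brickAlgebra}, where permutations are read from right to left.
\end{example}

\begin{example}[Incremental pseudotriangulations]
If~$k = 1$, the insertion of~$p_i$ adds the two tangents from~$p_i$ to the convex hull of the previous points. This is the classical incremental construction of a pointed pseudotriangulation, see~\cite{RoteSantosStreinu-survey}.
\end{example}

The orderings of~$P$ by increasing abscissa and by increasing ordinate are both admissible. We denote their images under~$\ins$ by~$\Tx$ and~$\Ty$.

\begin{remark}[Rescaling]
\label{rem:rescaling}
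A map~$(x,y) \mapsto (\lambda x + a, \, y/\lambda + b)$ with~$\lambda > 0$ transforms all dual curves in the same way: it reparametrizes~$\theta$ increasingly, multiplies by a positive function, and adds a common function. It therefore preserves $k$-pseudotriangulations, their edges and their flips. It preserves~$\Tx$ and~$\Ty$ too, since it preserves both orderings.
\end{remark}

\subsection{Flips and permutations}
\label{subsec:index}

We now look at a $k$-pseudotriangulation in the two directions~$\alpha \eqdef \pi/4$ and~$\beta \eqdef 3\pi/4$. In this section, we assume that no line spanned by~$P$ has slope~$\pm 1$, so that each track rests on one point at~$\alpha$ and on one point at~$\beta$.

\begin{definition}
Let~$\T$ be a $k$-pseudotriangulation. A point~$p \in P$ is \defn{anchored} in~$\T$ if some pipe rests on~$p$ both at~$\alpha$ and at~$\beta$. The \defn{index} of~$\T$ at a generic point~$z$ is
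\[
\nu_\T(z) \eqdef \sum_{f \in \T} \big\lfloor N'_f(z)/2 \big\rfloor,
\]
where~$N'_f(z)$ is the number of zeros of~$f - z^*$ in~$[\alpha, \beta]$. We only use it for points~$z$ which lie on no line of slope~$\pm 1$ through a point of~$P$.
\end{definition}

\begin{proposition}
\label{prop:invariance}
Let~$\T$ and~$\T'$ be related by a flip, and let~$p$ be anchored in both. Then~$\nu_\T(z) = \nu_{\T'}(z)$ for all~$z$ close enough to~$p$.
\end{proposition}

\begin{proof}
Call \defn{mark} of a pipe~$f$ the point~$(f(\alpha), f(\beta))$ of~$\R^2$. The marks have distinct first coordinates and distinct second coordinates, so they form the diagram of a permutation. Two points of~$\R^2$ are \defn{discordant} if their two coordinates are in opposite orders. Two pipes cross in~$(\alpha, \beta)$ if and only if their marks are discordant.

Set~$m(z) \eqdef (z^*(\alpha), z^*(\beta))$, and let~$\rho_\T(z)$ be the number of marks discordant with~$m(z)$. It counts the pipes for which~$N'_f(z)$ is odd, so that~$2\nu_\T(z) + \rho_\T(z) = \sum_f N'_f(z)$. The last sum only depends on the union of the pipes, which is the same for~$\T$ and~$\T'$. It thus suffices to prove that~$\rho_\T(z) = \rho_{\T'}(z)$.

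If the flipped elbow and crossing are both inside or both outside~$(\alpha, \beta) + \pi\Z$, then the set of marks is unchanged and we are done. Otherwise, the flip replaces two marks~$(a,b)$ and~$(a',b')$ by~$(a,b')$ and~$(a',b)$. Let~$X$ be the closed rectangle with these four corners. The number of discordant pairs of marks changes by~$1+2u$, where~$u$ is the number of marks in the interior of~$X$. But the number of crossings in~$(\alpha,\beta)$ changes by exactly one. Hence~$u = 0$: the flip is a cover relation in the Bruhat order.

Since~$p$ is anchored in~$\T$ and~$\T'$, the point~$m(p)$ is a mark of both. It is therefore the mark of a pipe not involved in the flip, so it is neither on the boundary nor in the interior of~$X$. For~$z$ close to~$p$, the point~$m(z)$ also lies outside~$X$. It is then discordant with as many of the two old marks as of the two new marks.
\end{proof}

It remains to compute the index of~$\Tx$ and~$\Ty$. The four lines through~$z$ of slopes~$0, \pm 1, \infty$ cut the plane into eight open sectors. We say that~$z$ is \defn{surrounded} if each of them contains at least $k$ points of~$P$.

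\begin{proposition}
\label{prop:extremes}
If~$z$ is generic and surrounded, then~$\nu_{\Ty}(z) = 0$ and~$\nu_{\Tx}(z) \ge 1$.
\end{proposition}

\begin{proof}
Order the points by increasing ordinate, and consider the pipe~$f_i$ of~$\Ty$. If~$p_i$ is strictly lower than~$z$, then~$N_{f_i}(z) = 1$ by Lemma~\ref{lem:outside}. Otherwise, all points strictly lower than~$z$ come before~$p_i$. Among them are $k$ points~$z + (x,y)$ with~$x > |y|$, and $k$ points~$z + (x,y)$ with~$x < -|y|$. On~$[\alpha,\beta]$ we have~$\sin\theta \ge |\cos\theta|$, so the dual curves of the former are below~$z^*$ and those of the latter are above~$z^*$. Therefore
\begin{equation}
\label{eq:sandwich}
L_{i-1} < z^* < U_{i-1} \quad \text{on } [\alpha,\beta].
\end{equation}
On this interval, $f_i - z^*$ thus has the sign of~$p_i^* - z^*$, and it vanishes at most once. This proves that~$\nu_{\Ty}(z) = 0$.

Exchanging the two coordinates, we obtain that each pipe of~$\Tx$ meets~$z^*$ at most once in~$[\beta, \alpha+\pi]$. By Lemma~\ref{lem:pipeProperties}\,(iii), one of these pipes meets~$z^*$ at least three times in~$[\alpha, \alpha+\pi)$, hence at least twice in~$[\alpha,\beta]$.
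\end{proof}

\section{Geometry of witness edges}
\label{sec:geometry}

By Propositions~\ref{prop:invariance} and~\ref{prop:extremes}, a surrounded point cannot stay anchored along a flip sequence from~$\Ty$ to~$\Tx$. In this section, we show that a point in an evenly spread region can only fail to be anchored if a nearby edge has a slope of moderate size.

\subsection{Regular boxes}
\label{subsec:boxes}

We need a few constants, which depend only on~$k$ and which we have not optimized:
\[
C \eqdef 50k, \qquad D \eqdef (4k+2)C, \qquad \delta \eqdef \frac{1}{6D}, \qquad K \eqdef 2^{18}kD^2, \qquad R \eqdef (t+1)K,
\]
where~$t$ is a positive integer such that~$2^t > (4tK)^2$. All rectangles are parallel to the axes, and all distances are taken in the maximum norm.

\begin{definition}
A \defn{box} is a closed rectangle~$B$ of area~$4R^2$. Its \defn{slope}~$s(B)$ is its height divided by its width. A box~$B$ is \defn{regular} if
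\begin{enumerate}[\rm(R1)]
\item any two distinct points~$(x,y)$ and~$(x',y')$ of~$P \cap B$ satisfy~$|x-x'| \, |y-y'| \ge 1/2$,
\item every open rectangle of area at least~$16$ contained in~$B$ contains a point of~$P$.
\end{enumerate}
A \defn{witness} for~$B$ is a segment which has an endpoint in~$B$ and whose slope has absolute value in~$[s(B)/K, \, K s(B)]$.
\end{definition}

The goal of this section is the following statement.

\begin{theorem}
\label{theo:witness}
Let~$B$ be a regular box such that no line spanned by~$P$ has slope~$\pm s(B)$. In any flip sequence from~$\Ty$ to~$\Tx$, some $k$-pseudotriangulation has an edge which is a witness for~$B$.
\end{theorem}

The maps of Remark~\ref{rem:rescaling} preserve areas, regular boxes and their witnesses. We can therefore assume in the rest of this section that~$B = [-R,R]^2$, that this box is regular, and that no line spanned by~$P$ has slope~$\pm 1$. Define
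\[
I^+ \eqdef [\arctan(1/K), \, \arctan K] \qquad\text{and}\qquad I^- \eqdef \pi - I^+ .
\]
These intervals contain~$\alpha$ and~$\beta$ respectively, and the witnesses are the segments with an endpoint in~$B$ and a direction in~$I^+ \cup I^-$. A graph on~$P$ is \defn{quiet} if none of its edges is a witness. We will repeatedly use two observations.
\begin{itemize}
\item If a track guided by a quiet graph rests on a point~$r \in P \cap B$ at some direction of~$I^+$, then it coincides with~$r^*$ on all of~$I^+$. The same holds for~$I^-$.
\item By~(R2), an open rectangle of area at least~$16m$ contained in~$B$ contains at least $m$ points of~$P$. In particular, any point at distance at most~$R-K$ from the origin is surrounded, since each of its eight sectors contains an open square of side~$K/4$ inside~$B$.
\end{itemize}

\subsection{Caught points}
\label{subsec:caught}

We say that a track~$f$ \defn{catches} a point~$r$ if there are three directions~$\theta_1 < \theta_2 < \theta_3$ in~$I^+ \cup I^-$ at which~$r^* - f$ is non-zero and alternates in sign. This implies that~$N_f(z) \ge 3$ for all generic points~$z$ close enough to~$r$.

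\begin{lemma}
\label{lem:catch}
Let~$f$ be a track guided by a quiet graph, such that~$N_f(z) \le 2k+1$ for all generic~$z$. Let~$q \in P$ be at distance at most~$R-K$ from the origin. If~$f$ rests on~$q$ at~$\alpha$ but not at~$\beta$, then~$f$ catches at least $2k$ points of~$P$ at distance at most~$K$ from~$q$.
\end{lemma}

\begin{proof}
Translate the picture so that~$q = (0,0)$. The square~$[-K,K]^2$ is then contained in~$B$, and~$f = 0$ on~$I^+$. For~$\theta \in I^-$, write~$s = \tan\theta \in [-K, -1/K]$ and~$f(\theta) = g(s) \cos\theta$. The function~$g$ is continuous and piecewise linear, and~$g(s) = y_r - s x_r$ while~$f$ rests on~$r = (x_r,y_r)$.

We first claim that for any~$s \in [-K,-1/K]$, the track~$f$ catches all points of the triangle
\[
\Delta(s) \eqdef \big\{ (x,y) \;\big|\; x/K < y < Kx \ \text{ and } \ y + |s|x < |g(s)| \big\}
\]
if~$g(s) > 0$, and all points of~$-\Delta(s)$ if~$g(s) < 0$. Indeed, let~$w = (x,y) \in \Delta(s)$. The function~$w^* - f = w^*$ is positive at the left end of~$I^+$ and negative at its right end. At the direction~$\theta \in I^-$ of slope~$s$, we have
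\[
w^*(\theta) - f(\theta) = \big( y + |s|x - g(s) \big) \cos\theta,
\]
which is positive if~$g(s) > 0$, because~$\cos\theta < 0$. If~$g(s) < 0$, the same computation for~$-w$ gives the three opposite signs. This proves the claim.

It now suffices to find~$s$ such that~$\Delta(s) \cap [-K,K]^2$ contains an open rectangle of area at least~$32k$. We distinguish two cases.
\begin{enumerate}[(1)]
\item Assume that~$|g(s)| \ge C$ for some~$s \in [-2,-1]$. Then~$\Delta(s)$ contains the square~$(C/8, C/4)^2$, whose area is~$C^2/64 \ge 32k$.

\item Assume that~$|g| < C$ on~$[-2,-1]$. For all but finitely many~$c \in \R$, the point~$z = (0,c)$ is generic, and the solutions of~$g(s) = c$ give zeros of~$f - z^*$. Thus~$g$ takes almost every value at most $2k+1$ times, and its total variation on~$[-2,-1]$ is at most~$2C(2k+1) = D$. Hence~$|g'| \le D$ on some linear piece of~$g$ in~$[-2,-1]$. On this piece, $f$ rests on a point~$r$ with
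\[
|x_r| \le D \qquad\text{and}\qquad |y_r| = |g(s) + s x_r| \le C + 2D \le 3D .
\]
This point lies in~$B$, so that~$f = r^*$ on all of~$I^-$. As~$f$ does not rest on~$q$ at~$\beta$, we have~$r \ne q$, and~(R1) gives~$|x_r| \ge 1/(6D) = \delta$. Since~$K \ge 36D^2$, we obtain
\[
|g(-K)| = |y_r + K x_r| \ge K\delta - 3D \ge K\delta/2 .
\]
Therefore~$\Delta(-K)$ contains the rectangle~$(\delta/8, \, \delta/4) \times (K\delta/16, \, K\delta/8)$, whose area is~$K\delta^2/128 \ge 32k$.
\end{enumerate}
Both rectangles are contained in~$[-K,K]^2$, which concludes the proof.
\end{proof}

\subsection{Anchored points}
\label{subsec:anchored}

Lemma~\ref{lem:catch} forces the points which are not anchored to multiply faster than the plane can accommodate them.

\begin{proposition}
\label{prop:anchored}
Let~$\T$ be a $k$-pseudotriangulation whose edges form a quiet graph. Then any point~$p \in P$ at distance at most~$2$ from the origin is anchored in~$\T$.
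\end{proposition}

\begin{proof}
We begin with two remarks on a point~$r \in P \cap B$. First, at most $k$ pipes catch~$r$, by Lemma~\ref{lem:pipeProperties}\,(ii) applied to a generic point close to~$r$. Second, if a pipe~$f$ catches~$r$, then~$r$ is not anchored. Otherwise, some pipe~$f'$ would coincide with~$r^*$ on~$I^+ \cup I^-$, and~$f'$ would cross~$f$ twice in a half-turn.

For~$0 \le i \le t$, let~$S_i$ be the set of points of~$P$ which are not anchored and lie at distance at most~$iK$ from~$p$. These sets are contained in~$B$. Let~$i < t$ and~$q \in S_i$. The point~$q$ is at distance at most~$R-K$ from the origin, so it is surrounded and~$q^*(\alpha)$ is not on an outer level. Some pipe~$f_q$ thus rests on~$q$ at~$\alpha$, and it does not rest on~$q$ at~$\beta$. By Lemmas~\ref{lem:pipeProperties}\,(ii) and~\ref{lem:catch}, it catches at least $2k$ points at distance at most~$K$ from~$q$. These points belong to~$S_{i+1}$ by our second remark. The pipes~$f_q$ for~$q \in S_i$ are distinct, so our first remark gives
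\[
2k \, |S_i| \le k \, |S_{i+1}| .
\]
If~$p$ were not anchored, we would get~$|S_t| \ge 2^t$. However, $S_t$ is covered by $(4tK)^2$ squares of side~$1/2$, and each of them contains at most one point of~$P \cap B$ by~(R1). This contradicts our choice of~$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:witness}]
By~(R2), there is a point~$p \in P$ in~$(-2,2)^2$. Consider a flip sequence from~$\Ty$ to~$\Tx$ in which no edge is a witness. By Proposition~\ref{prop:anchored}, the point~$p$ is anchored in all its terms. As the sequence is finite, Proposition~\ref{prop:invariance} shows that~$\nu_{\Ty}(z) = \nu_{\Tx}(z)$ for~$z$ close enough to~$p$. But such a point~$z$ is surrounded, which contradicts Proposition~\ref{prop:extremes}.
\end{proof}

\section{Diameter of the flip graph}
\label{sec:diameter}

\subsection{Counting witnesses}
\label{subsec:counting}

We now apply Theorem~\ref{theo:witness} at many scales at once. Consider a square~$\Omega$ of side~$L \ge 2R$. For each integer~$j \ge 0$ such that~$2R(2K)^j \le L$, we pack in~$\Omega$ a maximal grid~$\mathcal{B}_j$ of boxes of width~$2R(2K)^{-j}$ and height~$2R(2K)^j$. There are $\Theta(\log L)$ such \defn{scales}~$j$. Since~$\lfloor u \rfloor \ge u/2$ for~$u \ge 1$, we have
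\begin{equation}
\label{eq:numberBoxes}
|\mathcal{B}_j| \ge \frac{L^2}{16R^2} .
\end{equation}
We say that~$P$ is in \defn{general position} for these grids if it satisfies the assumptions of Section~\ref{subsec:pipes}, if none of its points lies on the boundary of a box, and if no line spanned by~$P$ is parallel to a diagonal of a box.

\begin{corollary}
\label{coro:counting}
If~$P$ is in general position and $M$ boxes of~$\bigcup_j \mathcal{B}_j$ are regular, then the flip distance between~$\Tx$ and~$\Ty$ is at least~$M/2 - 2kn$.
\end{corollary}

\begin{proof}
The boxes of~$\mathcal{B}_j$ have slope~$s_j = (4K^2)^j$, and the intervals~$[s_j/K, \, K s_j]$ are pairwise disjoint. An edge can thus be a witness at one scale only, and for at most two boxes of this scale, one for each endpoint. By Theorem~\ref{theo:witness}, at least $M/2$ distinct edges appear along any flip sequence from~$\Ty$ to~$\Tx$. Fewer than $2kn$ of them are edges of~$\Ty$, and each flip creates only one edge.
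\end{proof}

\subsection{Random point sets}
\label{subsec:random}

To produce regular boxes, we use the classical lattice
\[
\Lambda \eqdef \big\{ (u + v\sqrt{2}, \; u - v\sqrt{2}) \;\big|\; u, v \in \Z \big\} .
\]

\begin{lemma}
\label{lem:lattice}
Any two distinct points of~$\Lambda$ satisfy~$|x-x'| \, |y-y'| \ge 1$, and every closed rectangle of area at least~$15$ contains a point of~$\Lambda$.
\end{lemma}

\begin{proof}
The first claim holds because~$u^2 - 2v^2$ is a non-zero integer for~$(u,v) \ne (0,0)$. Set~$\varepsilon \eqdef 1 + \sqrt{2}$. The lattice~$\Lambda$ is generated by~$(1,1)$ and~$(\sqrt{2}, -\sqrt{2})$, so that any closed square of side~$\varepsilon$ contains a translate of a fundamental parallelogram, hence a point of~$\Lambda$. Moreover, $\Lambda$ is preserved by the map~$(x,y) \mapsto (\varepsilon x, -y/\varepsilon)$. A suitable power of this map sends a given rectangle of area at least~$15$ to a rectangle of the same area whose sides are in a ratio at most~$\varepsilon$. Its short side is at least~$\sqrt{15/\varepsilon} > \varepsilon$.
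\end{proof}

\begin{lemma}
\label{lem:perturbation}
Let~$X$ be a closed rectangle and let~$\Lambda'$ be a translate of~$\Lambda$. There is~$\eta > 0$ with the following property. If~$P \cap X$ is obtained by moving each point of~$\Lambda' \cap X$ by less than~$\eta$ inside~$X$, then all boxes contained in~$X$ are regular.
\end{lemma}

\begin{proof}
Condition~(R1) holds for small~$\eta$ by Lemma~\ref{lem:lattice}, as~$\Lambda' \cap X$ is finite. For~(R2), consider an open rectangle~$Y \subseteq X$ of area at least~$16$. Its sides are bounded below by a positive constant depending only on~$X$. The closed rectangle obtained by shrinking~$Y$ about its center by the factor~$\sqrt{15/16}$ contains a point of~$\Lambda'$. The distance from this point to the boundary of~$Y$ is also bounded below by a positive constant depending only on~$X$.
\end{proof}

We can now state our main result.

\begin{theorem}
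\label{theo:main}
For every~$k \ge 1$, there is a constant~$c_k > 0$ with the following property. Let~$P$ consist of $n$ independent uniform random points of a square. With probability tending to~$1$ as~$n \to \infty$, the $k$-pseudotriangulations~$\Tx$ and~$\Ty$ of~$P$ are at flip distance at least~$c_k \, n \log n$.
\end{theorem}

\begin{proof}
We can assume that the square~$\Omega$ has side~$L = \sqrt{n}$. Almost surely, $P$ is in general position for the grids~$\mathcal{B}_j$.

We first bound from below the probability that a given box~$B \subseteq \Omega$ is regular. After an area-preserving rescaling as in Remark~\ref{rem:rescaling}, we have~$B = [-R,R]^2$. Fix a translate~$\Lambda'$ of~$\Lambda$ with no point on the boundary of~$B$, and let~$m \eqdef |\Lambda' \cap B|$. By Lemma~\ref{lem:perturbation}, there are $m$ disjoint squares in~$B$, of a common area~$a > 0$, such that~$B$ is regular whenever each of them contains exactly one point of~$P$ and~$B$ contains no other point. The numbers~$m$ and~$a$ depend only on~$k$. This event has probability
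\[
n(n-1) \cdots (n-m+1) \, \Big( \frac{a}{n} \Big)^m \Big( 1 - \frac{4R^2}{n} \Big)^{n-m},
\]
which does not depend on~$B$ and tends to~$a^m e^{-4R^2} > 0$.

Let~$M_j$ be the number of regular boxes in~$\mathcal{B}_j$. By~\eqref{eq:numberBoxes}, there is~$\gamma > 0$, depending only on~$k$, such that~$\mathbb{E}(M_j) \ge 2\gamma n$ for all large~$n$ and all scales~$j$. Whether a box is regular only depends on the points that it contains, so moving one point changes~$M_j$ by at most~$2$. The bounded differences inequality~\cite{McDiarmid} yields
\[
\mathbb{P}(M_j < \gamma n) \le \exp \big( -2(\gamma n)^2/(4n) \big) = \exp(-\gamma^2 n/2) .
\]
With probability tending to~$1$, we therefore have~$M_j \ge \gamma n$ at each of the $\Theta(\log n)$ scales. We conclude by Corollary~\ref{coro:counting}.
\end{proof}

S.~Bereg~\cite{Bereg} proved that any two pointed pseudotriangulations of a set of $n$ points, no three of them collinear, are connected by $O(n \log n)$ flips. Together with Theorems~\ref{theo:duality} and~\ref{theo:main}, this gives the result announced in the introduction.

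\begin{corollary}
\label{coro:main}
The maximal diameter of the flip graph on the pointed pseudotriangulations of a set of $n$ points is~$\Theta(n \log n)$. For $n$ uniform random points of a square, the diameter is~$\Theta(n \log n)$ with probability tending to~$1$.
\end{corollary}

For~$k \ge 2$, Theorem~\ref{theo:main} shows that the linear bound of~\cite{Nakamigawa} does not extend beyond convex position. In the other direction, we only know the quadratic bound which follows from the vertex decomposability of subword complexes~\cite{KnutsonMiller, ProvanBillera}.

\begin{question}
For fixed~$k \ge 2$, are any two $k$-pseudotriangulations of a set of $n$ points connected by $O(n \log n)$ flips?
\end{question}

\part{Two extensions}

\section{Derandomization}
\label{sec:derandomization}

Randomness only served to find regular boxes, and the lattice~$\Lambda$ provides them directly.

\begin{proposition}
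\label{prop:explicit}
Fix~$k \ge 1$. Let~$P$ be a sufficiently small perturbation of~$\Lambda \cap [0,L]^2$ inside~$[0,L]^2$, in general position for the grids of Section~\ref{subsec:counting}, and let~$n \eqdef |P|$. As~$L \to \infty$, the flip distance between~$\Tx$ and~$\Ty$ is~$\Omega(n \log n)$.
\end{proposition}

\begin{proof}
We have~$n = \Theta(L^2)$, and all boxes of all grids~$\mathcal{B}_j$ are regular by Lemma~\ref{lem:perturbation}. By~\eqref{eq:numberBoxes}, there are $\Omega(n \log n)$ of them, and Corollary~\ref{coro:counting} applies.
\end{proof}

\section{Non-pointed pseudotriangulations}
\label{sec:nonPointed}

O.~Aichholzer, F.~Aurenhammer, H.~Krasser and P.~Brass~\cite{AichholzerAurenhammerKrasserBrass} consider a flip graph on all pseudotriangulations of~$P$, in which a flip exchanges, inserts, or deletes an edge, and they prove that its diameter is~$O(n \log n)$. This graph contains the flip graph on pointed pseudotriangulations, so it could offer shortcuts. We show that they save at most a constant factor. In this section~$k = 1$, and a \defn{generalized flip sequence} is any sequence of pseudotriangulations of~$P$ in which each step deletes at most one edge and inserts at most one edge.

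We use the following classical facts, see~\cite{PocchiolaVegter, PilaudPocchiola, RoteSantosStreinu-survey}. A line is \defn{tangent} to a pseudotriangle~$F$ at a convex vertex if it passes through this vertex within its angle, and at a reflex vertex if it passes through this vertex and leaves its two edges on the same side. Then~$F$ has exactly one tangent in each direction~$\theta$. If~$f_F(\theta)$ denotes the common value of~$w^*(\theta)$ for the points~$w$ of this tangent, then~$f_F$ is a track guided by the edges of~$F$. Moreover, a generic point~$z$ satisfies~$N_{f_F}(z) = 3$ if it lies in~$F$, and~$N_{f_F}(z) = 1$ otherwise.

\begin{proposition}
\label{prop:nonPointed}
For~$k = 1$, Theorem~\ref{theo:witness} holds for generalized flip sequences.
\end{proposition}

\begin{proof}
As before, assume that~$B = [-R,R]^2$ and pick~$p \in P \cap (-2,2)^2$. Consider a generalized flip sequence from~$\Ty$ to~$\Tx$ in which no edge is a witness. Each edge at~$p$ is then either \defn{shallow} (its slope has absolute value less than~$1/K$) or \defn{steep} (its slope has absolute value more than~$K$).

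We claim that no term of the sequence has both a shallow and a steep edge at~$p$. Otherwise, at least two of the angles at~$p$ are bounded by a shallow edge and a steep edge, and one of them is convex. As~$p$ is surrounded, this is an angle of a pseudotriangle~$F$. It contains exactly one of the four rays of slope~$\pm 1$ from~$p$. Up to a reflection in a coordinate axis, the track~$f_F$ thus rests on~$p$ at~$\alpha$ but not at~$\beta$. By Lemma~\ref{lem:catch}, it catches a point~$r \in P$. All generic points close to~$r$ then lie in~$F$, so that~$r$ is in the interior of~$F$. This is impossible, and the claim follows.

The point~$p$ has degree at least two in any pseudotriangulation, so two consecutive terms of the sequence have a common edge at~$p$. By the claim, the edges at~$p$ are therefore either all shallow throughout the sequence, or all steep throughout the sequence.

Now order the points by increasing ordinate, and write~$p = p_i$. As~$p$ is surrounded, we have~$i > 2$, and the proof of~\eqref{eq:sandwich} applies to~$z = p$. It shows that the pipe~$f_i$ of~$\Ty$ coincides with~$p^*$ on~$[\alpha,\beta]$, so that~$\Ty$ has no steep edge at~$p$. Symmetrically, $\Tx$ has no shallow edge at~$p$. This is a contradiction.
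\end{proof}

Each step of a generalized flip sequence creates at most one edge. The proofs of Corollary~\ref{coro:counting}, Theorem~\ref{theo:main} and Proposition~\ref{prop:explicit} therefore apply with Proposition~\ref{prop:nonPointed} in place of Theorem~\ref{theo:witness}, and give our last statement.

\begin{theorem}
For the point sets of Proposition~\ref{prop:explicit}, and with probability tending to~$1$ for $n$ uniform random points of a square, any generalized flip sequence from~$\Ty$ to~$\Tx$ has length~$\Omega(n \log n)$. In particular, the maximal diameter of the flip graph on all pseudotriangulations of a set of $n$ points is~$\Theta(n \log n)$.
\end{theorem}

\begin{thebibliography}{BKPS06}

\bibitem[AAB{$^+$}16]{AckermanEtAl}
E.~Ackerman, M.~M.~Allen, G.~Barequet, M.~L\"offler, J.~Mermelstein, D.~L.~Souvaine, and C.~D.~T\'oth.
The flip diameter of rectangulations and convex subdivisions.
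\emph{Discrete Math. Theor. Comput. Sci.}, 18(3), 2016.

\bibitem[AAKB03]{AichholzerAurenhammerKrasserBrass}
O.~Aichholzer, F.~Aurenhammer, H.~Krasser, and P.~Brass.
Pseudotriangulations from surfaces and a novel type of edge flip.
\emph{SIAM J. Comput.}, 32(6):1621--1653, 2003.

\bibitem[BCCP23]{BergeronCartierCeballosPilaud}
N.~Bergeron, N.~Cartier, C.~Ceballos, and V.~Pilaud.
Lattices of acyclic pipe dreams.
arXiv:2303.11025, 2023.

\bibitem[Ber04]{Bereg}
S.~Bereg.
Transforming pseudo-triangulations.
\emph{Inform. Process. Lett.}, 90(3):141--145, 2004.

\bibitem[BH09]{BoseHurtado}
P.~Bose and F.~Hurtado.
Flips in planar graphs.
\emph{Comput. Geom.}, 42(1):60--80, 2009.

\bibitem[BKPS06]{BronnimannKettnerPocchiolaSnoeyink}
H.~Br\"onnimann, L.~Kettner, M.~Pocchiola, and J.~Snoeyink.
Counting and enumerating pointed pseudotriangulations with the greedy flip algorithm.
\emph{SIAM J. Comput.}, 36(3):721--739, 2006.

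\bibitem[BV17]{BoseVerdonschot}
P.~Bose and S.~Verdonschot.
Flips in edge-labelled pseudo-triangulations.
\emph{Comput. Geom.}, 60:45--54, 2017.

\bibitem[KM04]{KnutsonMiller}
A.~Knutson and E.~Miller.
Subword complexes in Coxeter groups.
\emph{Adv. Math.}, 184(1):161--176, 2004.

\bibitem[McD89]{McDiarmid}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge Univ. Press, 1989.

\bibitem[Nak00]{Nakamigawa}
T.~Nakamigawa.
A generalization of diagonal flips in a convex polygon.
\emph{Theoret. Comput. Sci.}, 235(2):271--282, 2000.

\bibitem[PB80]{ProvanBillera}
J.~S.~Provan and L.~J.~Billera.
Decompositions of simplicial complexes related to diameters of convex polyhedra.
\emph{Math. Oper. Res.}, 5(4):576--594, 1980.

\bibitem[Pil18]{Pilaud-brickAlgebra}
V.~Pilaud.
Brick polytopes, lattice quotients, and Hopf algebras.
\emph{J. Combin. Theory Ser. A}, 155:418--457, 2018. arXiv:1505.07665.

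\bibitem[Pou14]{Pournin}
L.~Pournin.
The diameter of associahedra.
\emph{Adv. Math.}, 259:13--42, 2014.

\bibitem[PP12]{PilaudPocchiola}
V.~Pilaud and M.~Pocchiola.
Multitriangulations, pseudotriangulations and primitive sorting networks.
\emph{Discrete Comput. Geom.}, 48(1):142--191, 2012.

\bibitem[PV96]{PocchiolaVegter}
M.~Pocchiola and G.~Vegter.
Topologically sweeping visibility complexes via pseudotriangulations.
\emph{Discrete Comput. Geom.}, 16(4):419--453, 1996.

\bibitem[RSS03]{RoteSantosStreinu-polytope}
G.~Rote, F.~Santos, and I.~Streinu.
Expansive motions and the polytope of pointed pseudo-triangulations.
In \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, pages 699--736. Springer, 2003.

\bibitem[RSS08]{RoteSantosStreinu-survey}
G.~Rote, F.~Santos, and I.~Streinu.
Pseudo-triangulations --- a survey.
In \emph{Surveys on Discrete and Computational Geometry}, volume 453 of \emph{Contemp. Math.}, pages 343--410. Amer. Math. Soc., 2008.

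\bibitem[STT88]{SleatorTarjanThurston}
D.~D.~Sleator, R.~E.~Tarjan, and W.~P.~Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.}, 1(3):647--681, 1988.

\bibitem[Wil89]{Wilber}
R.~Wilber.
Lower bounds for accessing binary search trees with rotations.
\emph{SIAM J. Comput.}, 18(1):56--67, 1989.

\end{thebibliography}

\end{document}
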